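\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage{parskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{nonexample}[example]{Non-example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\title{\sc Productivity in Combinatorial Exploration:\\ An Exact Criterion and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The productivity theorem of Combinatorial Exploration gives a sufficient condition for a univariate specification to determine its counting sequences. We give a necessary and sufficient condition for an arbitrary finite set of rules, with any number of catalytic variables, to determine its sequences with bounded delay. The condition yields a polynomial-time counting algorithm. When the polynomial rules use at most one catalytic variable, the largest subset of rules with a given delay can be found in polynomial time.

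We then remove the bound on the delay. For polynomial rules, productivity is decidable without catalytic variables and undecidable with one. Productive sets of such rules enumerate exactly the algebraic sequences when there is at most one catalytic variable, and exactly the computable sequences when there are two or more.
\end{abstract}

\section{Introduction}

Most enumerations have two stages. One finds relations among the counting sequences of several families of objects, and then argues that these relations leave only one possibility for the sequences. When the relations are found by hand, the second stage is often settled at a glance. When a machine finds them by the million, it needs a theorem.

\emph{Combinatorial Exploration}, due to Albert, Bean, Claesson, Nadeau, Pantone, and Ulfarsson~\cite{CE}, gathers a large universe of rules and searches it for a \emph{specification}, a subset in which every set is the parent of exactly one rule. A specification is \emph{productive} if its equations have a unique solution. Their main theorem~\cite[Theorem 4.3]{CE} states that this is so whenever every rule satisfies two conditions.
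\begin{enumerate}
\item The count of the parent at size $n$ never relies on a child at a size greater than $n$.
\item If, for some $n$, it relies on a child at size $n$, then the counting sequence of that child is termwise at most that of the parent, and differs from it.
\end{enumerate}
They defer two extensions to future work: rules with catalytic variables, and \emph{forests}, which are sets of rules that enumerate their sets without being specifications. Both are used in practice~\cite{CE,BGP}. As we understand it, the forest search in the software~\cite{CSS}, which comes from Nadeau's doctoral work, allows a rule to be solved for any one of its sets and keeps a table of how many terms of each set are known.

Related questions have been studied elsewhere. Pivoteau, Salvy, and Soria~\cite{PSS} and Pivoteau and Salvy~\cite{PS} characterize well-founded specifications. Wadge's cycle sum test~\cite{Wadge} and the data-oblivious analysis of Endrullis, Grabmayer, and Hendriks~\cite{EGH} treat stream definitions using only information about what relies on what. Van der Hoeven~\cite{vdH} uses linearization to turn implicit power series equations into recursive ones. Bousquet-M\'elou and Jehanne~\cite{BMJ} prove that fixed-point equations with one catalytic variable have algebraic solutions, and Notarantonio and Yurkevich~\cite{NY} give a constructive proof for systems. Our criterion combines reliance information with linearization. Neither ingredient is new on its own.

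We allow any finite set of rules. A set may be the parent of many rules or of none, rules may rely on larger sizes, and there may be any number of catalytic variables. We say that the rules have \emph{bounded delay} if, after finitely many initial terms, the terms of size $n$ are forced by the earlier terms and the equations of size less than $n+d$, for a constant $d$. We prove the following.
\begin{itemize}
\item[$\diamond$] Bounded delay has an exact criterion, and it implies polynomial-time counting (Theorem~\ref{thm:main}). The theorem of~\cite{CE} is a special case. The criterion also accepts sets of rules that no bookkeeping of reliances can solve, including sets with fewer equations than unknowns.
\item[$\diamond$] If the polynomial rules use at most one catalytic variable, then a polynomial-time algorithm finds every subset of a universe that has a given delay, in the sense that it returns their union. This restriction is sharp.
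\item[$\diamond$] One would most like an effective criterion for productivity itself, with no assumption on the delay, together with a guarantee of fast counting. For polynomial rules we determine exactly when these exist (Theorem~\ref{thm:limits}). The criterion exists only without catalytic variables, and the guarantee only with at most one.
\end{itemize}

Section~\ref{sec:rules} sets up the framework. Section~\ref{sec:phantoms} identifies the obstructions to bounded delay, and Section~\ref{sec:search} turns them into algorithms. Section~\ref{sec:limits} studies productivity with unbounded delay, and Section~\ref{sec:final} lists what remains open.

\section{Rules and Universes}
\label{sec:rules}

\subsection{Statistics and Candidates}

Fix $r\geq 0$ \emph{catalytic variables} $y_1,\dots,y_r$. When $r\le 2$ we call them $y$ and $z$. A combinatorial set $\cA$ has finitely many objects of each size, and it \emph{tracks} some of the catalytic variables. Each tracked variable records an integer statistic lying between $0$ and the size, such as the number of entries in certain cells of a tiling.

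The generating function $F_\cA$ lies in the ring $S_\cA$ of power series in $x$ whose coefficients are complex polynomials in the tracked variables. The coefficient of $x^n$ is the \emph{term of size $n$}. Setting the catalytic variables to $1$ gives the counting sequence. We write $\ord$ for the order in $x$, with $\ord 0=\infty$. The order of a vector is the least order of its entries.

An \emph{error vector} is a family $\delta=(\delta_\cA)$ with $\delta_\cA\in S_\cA$, indexed by the sets under consideration. A \emph{candidate} is such a family in which every term of size $n$ has degree at most $n$ in each catalytic variable. The true generating functions form the candidate $F$.

\subsection{Two Kinds of Rules}

The first kind of rule is one about which we use only what it relies on.

\begin{definition}
An \emph{opaque rule} $\cA\leftarrow(\cB_1,\dots,\cB_m)$ has integer \emph{shifts} $s_1,\dots,s_m$ and a \emph{counting function} for each $n\in\N$. This function takes the terms of each $\cB_i$ of size at most $n-s_i$ and returns a term of size $n$ for $\cA$. The \emph{equation of size $n$} says that this output is the term of size $n$ of $\cA$. Counting functions are defined on all complex inputs, and they are \emph{admissible} if $F$ satisfies all of their equations.
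\end{definition}

A strategy of~\cite{CE} whose reliance profile satisfies $r^{(i)}(n)\le n-s_i$ produces opaque rules with these shifts. Verification rules have $m=0$. An opaque rule is \emph{polynomial-time} if its $n$th counting function takes $n^{O(1)}$ arithmetic operations.

The second kind of rule is one whose formula we are prepared to use.

\begin{definition}
A \emph{polynomial rule} is a true identity $E(F)=0$. Here $E(G)$ is a polynomial with integer coefficients in $x,y_1,\dots,y_r$ and finitely many series, each obtained from some $G_\cA$ by replacing each catalytic variable by $1$ or by a catalytic variable. The \emph{equation of size $n$} is $[x^n]E(G)=0$.
\end{definition}

Disjoint unions, products, and equivalences give polynomial rules. So does a fusion equation such as $(y-1)F_\cA(x,y)=yF_\cB(x,y)-F_\cB(x,1)$.

The \emph{linearization} of a polynomial rule is $L\delta=\frac{d}{d\varepsilon}E(F+\varepsilon\delta)\big|_{\varepsilon=0}$. The map $L$ is $\C[[x]]$-linear and does not decrease orders. Modulo $x^d$, it depends only on the terms of $F$ of size less than $d$. Taylor's formula gives
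\begin{equation}\label{eq:taylor}
E(F+\delta)\equiv L\delta \pmod{x^{2n}}\qquad\text{whenever }\ord\delta\ge n.
\end{equation}

A \emph{universe} is a finite set of rules of either kind, and its \emph{sets} are those that occur in its rules. One relation may be listed several times, for instance as a polynomial rule and also as an opaque rule for each set for which it can be solved. We say that the polynomial rules \emph{use at most one catalytic variable} if neither they nor the sets in them involve any variable but $x$ and $y=y_1$. This places no restriction on the opaque rules.

\subsection{Productivity and Delay}

\begin{definition}
A universe is \emph{productive} if $F$ is the only candidate that satisfies all of its equations.
\end{definition}

For univariate specifications this is the definition in~\cite{CE}. To compute terms one after another we need a quantitative form of it.

\begin{definition}
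Let $d\ge1$. A universe is \emph{$d$-productive} if the following holds for every $n\ge d$ and all admissible counting functions for its opaque rules. Any candidate that agrees with $F$ in all sizes less than $n$, and satisfies all equations of size less than $n+d$, agrees with $F$ in size $n$. The universe has \emph{bounded delay} if it is $d$-productive for some $d$.
\end{definition}

By induction on $n$, the rules of a $d$-productive universe and the terms of size less than $d$ determine $F$. These initial terms can be found by brute force. They are sometimes needed: the rule $(1-4x)F_\cA^2=1$ for the central binomial coefficients is $1$-productive, but $-F_\cA$ also satisfies it.

\section{Phantoms}
\label{sec:phantoms}

\subsection{A Criterion for Bounded Delay}

To decide whether the rules force the next term, we ask whether an error could escape their notice. Throughout, the minimum of an empty set is $\infty$.

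\begin{definition}
Let $d\in\N\cup\{\infty\}$. An error vector $\delta$ is \emph{$d$-consistent} if $\ord L\delta\ge d$ for the linearization $L$ of every polynomial rule, and
\begin{equation}\label{eq:opaque}
\ord\delta_\cA\ \ge\ \min\Bigl(d,\ \min_i\,(\ord\delta_{\cB_i}+s_i)\Bigr)
\end{equation}
for every opaque rule $\cA\leftarrow(\cB_1,\dots,\cB_m)$. A \emph{$d$-phantom} is a $d$-consistent vector of order $0$. A \emph{phantom} is an $\infty$-phantom.
\end{definition}

\begin{lemma}\label{lem:opaque}
Let $G$ be a candidate, let $\delta=G-F$, and let $d\in\N\cup\{\infty\}$. An opaque rule has admissible counting functions for which $G$ satisfies the equations of size less than $d$ if and only if \eqref{eq:opaque} holds.
\end{lemma}
\begin{proof}
Put $\mu=\min_i(\ord\delta_{\cB_i}+s_i)$. For $n<\mu$, the candidates $F$ and $G$ give the same input to the $n$th counting function. So $G$ satisfies the equation of size $n$ exactly when $[x^n]\delta_\cA=0$. For $n\ge\mu$ the inputs differ. We may then redefine the function at the input from $G$ to return $[x^n]G_\cA$, and it remains admissible.
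\end{proof}

\begin{theorem}\label{thm:delay}
A universe is $d$-productive if and only if it has no $d$-phantom.
\end{theorem}
\begin{proof}
Suppose that it is not $d$-productive. Then for some $n\ge d$ and some admissible counting functions, a candidate $F+\delta$ with $\ord\delta=n$ satisfies all equations of size less than $n+d$. By Lemma~\ref{lem:opaque}, by \eqref{eq:taylor}, and because $2n\ge n+d$, the vector $\delta$ is $(n+d)$-consistent. Thus $x^{-n}\delta$ is a $d$-phantom.

Conversely, let $\delta$ be a $d$-phantom. Truncate it beyond $x^d$ and beyond the order of each nonzero entry. It remains a $d$-phantom, and its entries are now polynomials. Choose $n\ge d$ larger than their degrees, so that $G=F+x^n\delta$ is a candidate. By \eqref{eq:taylor} and Lemma~\ref{lem:opaque}, $G$ satisfies all equations of size less than $n+d$ for suitable admissible counting functions. It first differs from $F$ in size $n$.
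\end{proof}

\subsection{Opaque Rules and Specifications}

When all rules are opaque, no initial terms are needed. The \emph{shift graph} of such a universe has, for each rule, an edge of weight $s_i$ from $\cA$ to each $\cB_i$.

\begin{theorem}\label{thm:opaque}
A universe of opaque rules is productive for all admissible counting functions if and only if it has no phantom. For a specification, this holds if and only if every directed cycle of the shift graph has positive weight.
\end{theorem}
\begin{proof}
If $G\ne F$ is a solution, then by Lemma~\ref{lem:opaque}, dividing $G-F$ by a suitable power of $x$ gives a phantom. If $\delta$ is a phantom, put $G_\cA=F_\cA+x^{\ord\delta_\cA}$, where $x^\infty=0$. The same lemma makes $G$ a second solution for suitable counting functions. Since $G$ has coefficients in $\N$, the values that we redefine have coefficients in $\N$ too.

Now consider a specification with a phantom $\delta$. From every set $\cA$ with $\delta_\cA\neq0$ there is an edge, of weight $s$ say, to a set $\cB$ with $\ord\delta_\cB+s\le\ord\delta_\cA$. Following such edges leads to a cycle of weight at most $0$. Conversely, let $\cA_1,\dots,\cA_k$ be a simple cycle whose weights $t_1,\dots,t_k$ have sum at most $0$. Choose integers $e_i$ with minimum $0$ such that $e_i=e_{i+1}+t_i$ for $i<k$. Then $e_k\ge e_1+t_k$. Setting $\delta_{\cA_i}=x^{e_i}$, and $\delta=0$ off the cycle, gives a phantom.
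\end{proof}

The second statement is the cycle sum test~\cite{Wadge}, with a converse. To recover the theorem of~\cite{CE}, note that its two conditions let us take every shift to be $0$ or $1$, with shift $0$ only when the child's sequence is termwise at most the parent's and different from it. No cycle can consist of such edges alone. This argument is unaffected by catalytic variables.

The next two examples show that polynomial rules reach further.

\begin{example}
Let $\cC$ be the set of separable permutations of length at least $2$, and suppose that it is verified. It is the disjoint union of its sum decomposable members $\cA$ and its skew decomposable members $\cB$, and reversal gives $F_\cA=F_\cB$. List these two relations as opaque rules with shifts $0$, solved in every possible direction. Then $\delta_\cA=\delta_\cB=1$, $\delta_\cC=0$ is a phantom. List them instead as polynomial rules. A $1$-consistent vector then has $\delta_\cA+\delta_\cB\equiv\delta_\cA-\delta_\cB\equiv0\pmod x$, so the universe is $1$-productive.
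\end{example}

\begin{example}\label{ex:ballot}
Let $\cB$ be the set of nonnegative paths from $0$ with steps $\pm1$, where $y$ records the final height. Let $\cE$ consist of those ending at height $0$, and let it track nothing. Consider the universe whose only rule is
\[
yF_\cB=y+xy^2F_\cB+x(F_\cB-F_\cE).
\]
Here $L\delta=(y-x-xy^2)\delta_\cB+x\delta_\cE$. Write $\delta_\cB=b_0+b_1x+\cdots$ and $\delta_\cE=e_0+\cdots$. If $\ord L\delta\ge2$, then $b_0=0$ and $yb_1+e_0=0$. As $e_0$ is a constant, it is $0$. The universe is therefore $2$-productive, although it has two sets and only one rule.
\end{example}

\begin{nonexample}
The rule $(F_\cA-x)^2=0$ is productive. Its linearization is zero, so it does not have bounded delay. Section~\ref{sec:limits} is about universes of this kind.
\end{nonexample}

\subsection{One Catalytic Variable}

A phantom is a $d$-phantom for every $d$, so it rules out bounded delay. We now prove the converse when the polynomial rules use at most one catalytic variable. This may be viewed as a general form of the kernel method seen in Example~\ref{ex:ballot}.

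Put $R=\C[[x]]$ and $S=\C[y][[x]]$. For each set occurring in a polynomial rule, write
\[
\delta_\cA=g_\cA+(y-1)h_\cA,\qquad g_\cA\in R,\quad h_\cA\in S,
\]
where $h_\cA$ is omitted if $\cA$ does not track $y$. This expression is unique. It satisfies $g_\cA=\delta_\cA(x,1)$ and $\ord\delta_\cA=\min(\ord g_\cA,\ord h_\cA)$. Taken together, the linearizations become
\begin{equation}\label{eq:MN}
Mh+Ng
\end{equation}
for two matrices $M$ and $N$ over $S$. Approximate zeros of such a map lie near exact zeros.

\begin{lemma}\label{lem:approx}
Let $M$ and $N$ be matrices over $S$ with $m$ rows. There is a constant $c$ with the following property. If $t\geq0$, and $h$ over $S$ and $g$ over $R$ satisfy $\ord(Mh+Ng)\ge t+c$, then $Mh'+Ng'=0$ for some $h'$ over $S$ and $g'$ over $R$ with $h'\equiv h$ and $g'\equiv g$ modulo $x^t$.
\end{lemma}
\begin{proof}
Let $Q=S^m/\operatorname{im}M$, and let $Q_0$ be the submodule of elements killed by a power of $x$. Since $S$ is Noetherian, $x^eQ_0=0$ for some $e$. Multiplication by $x$ is injective on $\bar Q=Q/Q_0$. Since $x$ lies in the Jacobson radical of $S$, Krull's intersection theorem gives $\bigcap_t x^t\bar Q=0$. Hence $\bar Q$ is the unit ball of a norm on the vector space $\bar Q[1/x]$ over the complete field $\C((x))$.

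Let $\Lambda\subseteq\bar Q$ be the $R$-module generated by the columns of $N$. It is free of finite rank, so it is the unit ball of a norm on $\Lambda[1/x]$. All norms on this finite-dimensional space are equivalent. Thus there is $e'\geq0$ such that $\Lambda\cap x^{t+e'}\bar Q\subseteq x^t\Lambda$ for all $t\geq 0$. Take $c=e+e'$.

Given $h$ and $g$, the class of $Ng$ lies in $\Lambda\cap x^{t+c}\bar Q\subseteq x^{t+e}\Lambda$. So there is $g'\equiv g\pmod{x^{t+e}}$ such that the class of $Ng'$ in $Q$ lies in $Q_0$. We have $Mh+Ng'=x^{t+e}w$ for some $w\in S^m$. The class of $x^{t+e}w$ lies in $Q_0$, and hence so does that of $w$. Therefore $x^ew=Mh_1$ for some $h_1$, and $h'=h-x^th_1$ is as required.
\end{proof}

\begin{theorem}\label{thm:one}
If the polynomial rules of a universe use at most one catalytic variable, then it has bounded delay if and only if it has no phantom.
\end{theorem}
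\begin{proof}
By Theorem~\ref{thm:delay}, it suffices to construct a phantom from a sequence of $d$-phantoms $\delta^{(d)}$, one for each $d$. Pass to a subsequence along which each $\ord\delta^{(d)}_\cA$ is either a finite constant or tends to $\infty$. Let $Z$ consist of the sets of the second kind, and let $t$ exceed all of the constants. One of the constants is $0$.

Let $\gamma^{(d)}$ be $\delta^{(d)}$ with the entries in $Z$ replaced by $0$. For each polynomial rule, $\ord L\gamma^{(d)}\to\infty$. Apply Lemma~\ref{lem:approx} to \eqref{eq:MN} with the columns belonging to $Z$ deleted. For large $d$ we obtain an error vector $\delta\equiv\gamma^{(d)}\pmod{x^t}$ that vanishes on $Z$ and is annihilated by every linearization. (On sets occurring in no polynomial rule, take $\delta=\gamma^{(d)}$.) Outside $Z$, the entries of $\delta$ have the constant orders above, so $\ord\delta=0$.

It remains to check the opaque rules. There is nothing to check if the parent is in $Z$. Otherwise the left side of \eqref{eq:opaque} for $\delta^{(d)}$ is constant. For large $d$, the minimum on the right must then be attained by a child outside $Z$. That child shows that $\delta$ satisfies \eqref{eq:opaque} with $d=\infty$.
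\end{proof}

\section{Searching and Counting}
\label{sec:search}

\subsection{The Precision Table}

Algorithm~\ref{alg:table} keeps an integer $f_\cA$ for each set. Informally, it is the number of further terms of $\cA$ that can be deduced once a long initial segment of every set is known. Let $V(f)$ be the vector space of error vectors $\delta$ with $\ord\delta_\cB\ge f_\cB$ for all $\cB$ and $\ord L\delta\ge d$ for all polynomial rules. There are two tests that a set $\cA$ may pass.
\begin{itemize}
\item[(T1)] Some opaque rule $\cA\leftarrow(\cB_1,\dots,\cB_m)$ has $f_{\cB_i}+s_i>f_\cA$ for all $i$.
\item[(T2)] Every $\delta\in V(f)$ has $\ord\delta_\cA>f_\cA$.
\end{itemize}
Test (T1) is essentially the table update of the existing forest search, and we claim no novelty for it.

\begin{algorithm}[H]
\caption{Precision Table}\label{alg:table}
\begin{algorithmic}[1]
\State \textbf{Input:} A universe $U$ and an integer $d\ge1$
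\State $f_\cA\gets0$ for every set $\cA$ of $U$
\While{some $\cA$ with $f_\cA<d$ passes (T1) or (T2)}
\State $f_\cA\gets f_\cA+1$
\EndWhile
\State \Return $f$
\end{algorithmic}
\end{algorithm}

The number of increments is at most $d$ times the number of sets. The procedure is well defined for any number of catalytic variables, whether or not (T2) can be tested effectively.

\begin{lemma}\label{lem:table}
Let $f$ be the output of Algorithm~\ref{alg:table}. Every $d$-consistent vector has $\ord\delta_\cA\ge f_\cA$ for all $\cA$, and some $d$-consistent vector attains equality for all $\cA$. In particular, $U$ is $d$-productive if and only if every $f_\cA$ is positive.
\end{lemma}
\begin{proof}
The inequalities hold at the start. Increments by (T1) preserve them because of \eqref{eq:opaque}, and increments by (T2) preserve them by definition.

At the end, for each $\cA$, the vectors with $\ord\delta_\cA>f_\cA$ form a proper subspace of $V(f)$. If $f_\cA<d$, this is because (T2) fails. If $f_\cA=d$, it is because $V(f)$ contains the vector with entry $x^d$ at $\cA$ and $0$ elsewhere. A complex vector space is not a finite union of proper subspaces, so some $\delta\in V(f)$ has $\ord\delta_\cA=f_\cA$ for all $\cA$. Since (T1) fails whenever $f_\cA<d$, this vector satisfies \eqref{eq:opaque}. The last claim now follows from Theorem~\ref{thm:delay}.
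\end{proof}

\subsection{Polynomial-Time Counting}

The list of increments made by the algorithm is also a program for counting.

\begin{theorem}\label{thm:count}
Fix a $d$-productive universe whose opaque rules are polynomial-time. Its terms of size $n$ can be computed from its terms of size less than $d$ in $n^{O(1)}$ arithmetic operations.
\end{theorem}
\begin{proof}
Suppose that $n\ge d$ and that all terms of size less than $n$ are known. We replay the increments of Algorithm~\ref{alg:table}, maintaining knowledge of the terms of each $\cB$ of size less than $n+f_\cB$. By Lemma~\ref{lem:table}, at the end we know all terms of size $n$.

If $f_\cA$ is increased by (T1), then $n+f_\cA-s_i<n+f_{\cB_i}$ for all $i$. The counting function of size $n+f_\cA$ has known inputs and supplies the new term.

If it is increased by (T2), let $F^\circ$ be the known part of $F$, and write $F=F^\circ+x^n\eta$. Then $\ord\eta_\cB\ge f_\cB$ for all $\cB$. By \eqref{eq:taylor}, each polynomial rule gives
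\[
x^nL\eta\equiv-E(F^\circ)\pmod{x^{n+d}}.
\]
These congruences involve only the first $d$ terms of $\eta$, which have degree at most $n+d$ in each catalytic variable. They form a known linear system of size $n^{O(1)}$. Any two solutions differ by an element of $V(f)$, so by (T2) they have the same coefficient $[x^{f_\cA}]\eta_\cA$. Gaussian elimination finds it.
\end{proof}

\subsection{Finding the Largest Subuniverse}

The input to the search consists of the shifts, the polynomials $E$ with their exponents in unary, and the terms of size less than $d$ of the sets in polynomial rules. The outer loop is modeled on the pruning in~\cite[Algorithm 1]{CE}.

\begin{theorem}\label{thm:search}
The union of all $d$-productive subsets of a universe $U$ is $d$-productive. If the polynomial rules use at most one catalytic variable, it can be found in time polynomial in $d$ and the length of the input.
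\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:table}, delete every rule containing a set with $f_\cA=0$, and repeat until there is no such set. Each round but the last removes a set. By Lemma~\ref{lem:table}, what remains is $d$-productive. Suppose that $U'$ is a $d$-productive subset of the current universe. A $d$-consistent vector restricts to a $d$-consistent vector for $U'$, so its entries on the sets of $U'$ have positive order. By Lemma~\ref{lem:table}, no rule of $U'$ is deleted. This proves the first claim.

It remains to carry out (T2). A set occurring in no polynomial rule never passes it. For the others, extract the coefficients of $x^0,\dots,x^{d-1}$ in \eqref{eq:MN}, and discard the unknowns that $f$ forces to vanish. We must decide whether a given coordinate is nonzero in some solution of
\[
M'p+N'q=0,
\]
where $p$ is a vector over $\C[y]$ and $q$ is a vector over $\C$. The matrices are over $\Z[y]$ and are computable in polynomial time. Say they have $m$ rows and entries of degree at most $D$.

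We bound the degree of $p$ by a classical argument of Hermann. Choose a largest nonsingular square submatrix of $M'$, with determinant $\Delta$, and call its columns pivots. By Cramer's rule, for each other column $j$ there is a vector $k_j\in\ker M'$ of degree at most $mD$ with $\Delta$ in position $j$ and $0$ in the remaining non-pivot positions. Subtracting polynomial multiples of the $k_j$ from $p$ reduces its non-pivot coordinates modulo $\Delta$. Cramer's rule then bounds the degrees of the pivot coordinates by $2mD$.

Thus every solution is a solution of degree at most $2mD$ plus polynomial multiples of the solutions $(k_j,0)$. If a coordinate is nonzero in some solution, it is therefore nonzero in one of degree at most $2mD$. This is a question of rational linear algebra of polynomial size.
\end{proof}

Collecting Theorems~\ref{thm:delay}, \ref{thm:opaque}, \ref{thm:one}, \ref{thm:count}, and~\ref{thm:search}, we obtain our first main result.

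\begin{theorem}\label{thm:main}
Let $U$ be a universe with any number of catalytic variables.
\begin{enumerate}
\item[(a)] $U$ is $d$-productive if and only if it has no $d$-phantom. In that case, if its opaque rules are polynomial-time, all of its sets have polynomial-time counting algorithms.
\item[(b)] If the polynomial rules use at most one catalytic variable, then $U$ has bounded delay if and only if it has no phantom. For each $d$, the largest $d$-productive subset of $U$ can be found in time polynomial in $d$ and the length of the input.
\item[(c)] If all rules are opaque, then $U$ is productive for all admissible counting functions if and only if it has no phantom.
\end{enumerate}
\end{theorem}

\section{Productivity Without Bounded Delay}
\label{sec:limits}

We now ask for productivity itself. In this section all rules are polynomial, and we write $u=xy$ and $v=xz$. In a decision problem, the input is a list of rules that are promised to be true.

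\subsection{Elementary Universes}

Our constructions need only the simplest rules. Call a universe \emph{elementary} if each of its rules has one of the forms
\[
F_\cA=F_\cB+F_\cC,\qquad F_\cA=F_\cB F_\cC,\qquad F_\cA=F_\cB,\qquad F_\cA=\alpha,
\]
where $\alpha$ is one of $0,1,x,xy_1,\dots,xy_r$.

\begin{lemma}\label{lem:realize}
Consider a finite system of polynomial equations over $\Z[x,xy_1,\dots,xy_r]$ in which each unknown tracks prescribed variables. Suppose that it is solved by a candidate with coefficients in $\N$. Then there is an elementary universe whose true generating functions extend this candidate, and whose solutions restrict bijectively to the candidates that solve the system. Its rules can be written down in polynomial time.
\end{lemma}
\begin{proof}
Each entry of the given candidate is the generating function of a combinatorial set. Rearrange each equation so that both sides have nonnegative coefficients. Build each side from the unknowns and the series $\alpha$ by sums and products. Introduce a new set, tracking all variables, for each intermediate result, and add a rule equating the two sides. The new series are determined by the old ones. They obey the degree bound, since it is preserved by sums and products.
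\end{proof}

\subsection{At Most One Catalytic Variable}

We use the nested approximation theorem of Popescu~\cite{Popescu}, as stated in~\cite[Theorem 1.2]{CPR}, in the following case. If a system of polynomial equations over $\C[x,u]$ has a solution with some unknowns in $\C[[x]]$ and the rest in $\C[[x,u]]$, then it has a solution of the same form consisting of algebraic series. Its application to catalytic fixed-point systems is due to Bonichon, Bousquet-M\'elou, Dorbec, and Pennarun~\cite{BBDP}. Their argument needs only uniqueness.

\begin{theorem}\label{thm:algebraic}
If $r\le1$, every set in a productive universe has an algebraic generating function. Conversely, every algebraic series in $\N[[x]]$ is the generating function of a set in a productive elementary universe with $r=0$.
\end{theorem}
\begin{proof}
The series allowed in a candidate for a set tracking $y$ are exactly the elements of $\C[[x,u]]$. Each can be written as $g+(u-x)h$ with $g\in\C[[x]]$ and $h\in\C[[x,u]]$, and its value at $y=1$ is $g$. After multiplication by powers of $x$, the rules become polynomial equations over $\C[x,u]$ in these series $g$ and $h$. Popescu's theorem gives an algebraic solution, and by productivity it is $F$. In particular $F_\cA(x,1)=g$ is algebraic.

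Conversely, let $A\in\N[[x]]$ have minimal polynomial $P\in\Z[x,Y]$. Let $e=\ord P_Y(x,A)$, which is finite, and let $A_0$ be the part of $A$ of degree at most $e$. The system
\[
Y=A_0+x^{e+1}Y',\qquad P(x,Y)=0
\]
has a solution over $\N$ with $Y=A$. Another solution would have $n=\ord(Y-A)>e$ finite. Taylor's formula would then give $\ord P(x,Y)=n+e<\infty$, a contradiction. Now apply Lemma~\ref{lem:realize}.
\end{proof}

So one catalytic variable produces no new counting sequences. It does make productivity impossible to test. Our proof adapts Denef's use of the Pell equation~\cite{Denef}.

\begin{theorem}\label{thm:decide}
For $r=0$, productivity is decidable and coNP-hard. For $r\ge1$ it is undecidable. Both lower bounds hold for elementary universes.
\end{theorem}
\begin{proof}
For $r=0$, uniqueness of the solution is a first-order statement about the valued field $\C((x))$ with a constant for $x$. That theory is decidable by Ax and Kochen~\cite{AK}.

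For hardness, take a $3$-CNF formula in $m$ variables and use unknowns $T,X_1,\dots,X_m$ with $X_i(T-X_i)=0$. For each clause, set to zero the product of one factor per literal: $T-X_i$ for a positive literal and $X_i$ for a negative one. Zero is a solution. There is a nonzero solution exactly when the formula is satisfiable, and Lemma~\ref{lem:realize} applies.

For $r=1$, we first recall the solutions of
\begin{equation}\label{eq:pell}
X^2-(y^2-1)Y^2=1
\end{equation}
in $\C[y]$. Substitute $y=(\tau+\tau^{-1})/2$. Then $X+Y(\tau-\tau^{-1})/2$ is a unit of $\C[\tau,\tau^{-1}]$ whose inverse is obtained by replacing $\tau$ with $\tau^{-1}$. It therefore equals $\pm\tau^k$ for some $k\in\Z$, and $Y(1)=\pm k$. Every integer arises as $Y(1)$, by taking Chebyshev polynomials.

Let $P\in\Z[t_1,\dots,t_m]$ have degree $e\ge1$, and let $P^h(t_0,\dots,t_m)$ be its homogenization. Take unknowns $T,V_i$ tracking nothing and $X_i,Y_i,Z_i$ tracking $y$, for $1\le i\le m$, with the equations
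\[
x^2X_i^2-(u^2-x^2)Y_i^2=x^2T^2,\qquad Y_i=V_i+(u-x)Z_i,\qquad P^h(T,V_1,\dots,V_m)=0.
\]
Zero is a solution. We claim that there is another if and only if $P$ has an integer zero.

The first equation says that $X_i^2-(y^2-1)Y_i^2=T^2$, and the second gives $V_i=Y_i(x,1)$. Since $y^2-1$ is not a square in $\C(y)$, lowest terms cannot cancel, so $\min(\ord X_i,\ord Y_i)=\ord T$. Hence $T=0$ forces every unknown to vanish. If instead $T=cx^n+\cdots$ with $c\ne0$, then $[x^n]X_i/c$ and $[x^n]Y_i/c$ solve \eqref{eq:pell}. So $V_i=ck_ix^n+\cdots$ for some $k_i\in\Z$. The coefficient of $x^{en}$ in the last equation is $c^eP(k_1,\dots,k_m)$, and it must vanish.

Conversely, given an integer zero $(k_i)$ of $P$, choose solutions $(\tilde X_i,\tilde Y_i)$ of \eqref{eq:pell} with $\tilde Y_i(1)=k_i$. For any $n$ exceeding their degrees, $T=x^n$, $X_i=x^n\tilde X_i$, and $Y_i=x^n\tilde Y_i$ extend to a nonzero candidate that solves the system. This proves the claim. The existence of an integer zero is undecidable~\cite{Mat}, and Lemma~\ref{lem:realize} finishes the proof.
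\end{proof}

Since $n$ can be taken arbitrarily large, supplying initial terms does not help. Nor does the result depend on the unknowns being empty sets, since we may translate each of them by $1$.

\subsection{Two Catalytic Variables}

With two catalytic variables, rules can simulate a computer. A \emph{two-counter machine} has finitely many states, and a \emph{configuration} $(q,j,k)$ consists of a state and two natural numbers. Each state carries one instruction of the following kinds: halt; increment a counter; test a counter, decrementing it if it is positive and branching on the result; or make a \emph{mark} and move on.

To obtain a unique solution we need a machine that halts from every configuration, including those it never reaches in normal use. This idea goes back to Davis~\cite{Davis}.

\begin{lemma}\label{lem:machine}
For every computable $a:\N\to\N$, there is a two-counter machine that halts from every configuration and makes exactly $a(m)$ marks when started from $(q_0,2^m,0)$.
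\end{lemma}
\begin{proof}
We first allow any finite number of registers. Fix a Turing machine computing $a$. If it halts on $m$ within $t$ steps, let $h(m,t)=1$ and let $g(m,t)$ be its output. Otherwise let both be $0$. These functions are primitive recursive, so they are computed by programs that use only bounded loops~\cite{MR}. Implement each loop by counting down a private register. By induction on the nesting depth, such a program reaches its end from every configuration.

Our program repeats the following pass until the computed value of $h$ is nonzero: clear the scratch registers, compute $h(m,t)$ and $g(m,t)$ while preserving $m$ and $t$, and increment $t$. It then counts down the computed value of $g$, making one mark per unit, and halts. From any configuration it finishes the current pass. All later passes are computed correctly, with $m$ fixed and $t$ increasing, so it halts. Started with $m$ in its first register and zeros elsewhere, it makes $a(m)$ marks.

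Now use Minsky's simulation~\cite{Minsky}. The registers are stored in the first counter as exponents of distinct primes, with $m$ as the exponent of $2$. Each increment or test becomes a routine that multiplies by a prime, or divides by it if possible. A routine consists of a loop emptying the first counter into the second, followed by a loop emptying the second into the first. So from any configuration the machine either halts or reaches the start of a routine with the second counter zero. Make it halt there if the first counter is also zero. Otherwise the first counter encodes a register configuration, any other prime factors being irrelevant, and the simulation is faithful from then on.
\end{proof}

\begin{theorem}\label{thm:computable}
For every $r$, each set in a productive universe has a computable counting sequence. Conversely, every computable sequence of natural numbers is the counting sequence of a set in a productive elementary universe with $r=2$.
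\end{theorem}
\begin{proof}
The equations of a universe form a computable list of integer polynomial equations in the coefficients of a candidate. A countable system of polynomial equations has a complex solution if each finite subsystem has one (see~\cite[Section 2]{PR}). Let $b$ be an unknown coefficient with true value $b^*$, and let $t$ be a new unknown. By productivity, some finite subsystem is inconsistent with $(b-b^*)t=1$. Search for a finite subsystem and a number $c\in\N$ such that the subsystem is inconsistent with $(b-c)t=1$. Each instance is decidable, and the search stops. Since $F$ solves the subsystem, $c=b^*$.

For the converse, take the machine of Lemma~\ref{lem:machine}, and let $w(q,j,k)$ be the number of marks it makes from $(q,j,k)$. Add a new state $\ell$, a new state $s$ that increments the first counter and goes to $\ell$, and a \emph{doubling routine} with initial state $\kappa$. This routine empties the first counter into the second, adding two for each one removed. It then empties the second into the first and goes to $\ell$. It takes $(\kappa,j,0)$ to $(\ell,2j,0)$, and from any of its configurations it reaches $\ell$ with the second counter zero.

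For a series $W\in\C[y,z][[x]]$, write $W(i,j,k)$ for the coefficient of $x^iu^jv^k$, where $i\in\Z$ and $j,k\in\N$. In a candidate, the degree bound gives
\begin{equation}\label{eq:floor}
W(i,j,0)=0\qquad\text{for }i<0.
\end{equation}
For each state $q$ take unknowns $W_q,A_q,B_q,C_q,D_q$ with
\[
W_q=A_q+uB_q=C_q+vD_q.
\]
Here $A_q$ tracks only $z$, $C_q$ tracks only $y$, and the others track both. Thus $A_q$ is the part of $W_q$ with $j=0$, and $B_q(i,j,k)=W_q(i,j+1,k)$, and symmetrically for $C_q$ and $D_q$. Take an unknown $I$ with $(1-u)(1-v)I=1$. Impose one further equation for each state, as follows.
\begin{center}
\begin{tabular}{ll}
Instruction at $q$ & Equation\\ \hline
halt & $W_q=0$\\
mark and go to $p$ & $W_q=W_p+I$\\
increment the first counter and go to $p$ & $W_q=B_p$\\
if the first counter is $0$ go to $p'$, else decrement it and go to $p$ & $W_q=A_{p'}+uW_p$\\
(the special state $q=\ell$) & $W_\ell=W_{q_0}+xW_\kappa$
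\end{tabular}
\end{center}
Instructions on the second counter are treated symmetrically. Finally impose $A_s=T+vH$, where $T$ tracks nothing and $H$ tracks only $z$.

Consider any candidate solving these equations. For $q\ne\ell$, they say that $W_q(i,j,k)$ is $0$ at a halting configuration, and otherwise equals the value at the next configuration, plus $1$ if $i=0$ and a mark is made. Every run of the original machine is finite. So for its states, $W_q(0,j,k)=w(q,j,k)$ and $W_q(i,j,k)=0$ for $i\neq0$. The equations for $\ell$ and the doubling routine give
\[
W_\ell(i,j,0)=W_{q_0}(i,j,0)+W_\ell(i-1,2j,0).
\]
With \eqref{eq:floor}, this forces $W_\ell(i,j,0)=w(q_0,2^ij,0)$ for $i\ge0$. Every remaining coefficient is then forced, by following the run until it reaches $\ell$ with the second counter zero.

The forced values satisfy the equations, lie in $\N$, and vanish for $i<0$. Hence the system has exactly one solution among candidates, and its entries lie in $\N[[x,u,v]]$. In it,
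\[
[x^i]T=W_s(i,0,0)=W_\ell(i,1,0)=w(q_0,2^i,0)=a(i).
\]
Lemma~\ref{lem:realize} gives the required universe.
\end{proof}

The same machines show that both halves of Theorem~\ref{thm:main}(b) fail with two catalytic variables.

\begin{theorem}\label{thm:sharp}
For $r=2$, some universe has no phantom but does not have bounded delay. Moreover, it is undecidable whether a universe is $1$-productive.
\end{theorem}
\begin{proof}
In the preceding construction, keep only the equation for $I$ and the equations for the states of the original machine. A phantom has $\delta_I=0$, and its coefficients are constant along runs and zero at halting configurations. So there is no phantom. However, $a(m)$ is a coefficient of the term of size $2^m$ of $W_{q_0}$. Let $a(m)$ be a tower of $m$ twos. Numbers obtained from fixed rationals by $n^{O(1)}$ arithmetic operations are at most $2^{2^{n^{O(1)}}}$, so Theorem~\ref{thm:count} rules out bounded delay.

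For the second claim, take any register machine without marks, and make it increment a spare register between consecutive instructions. Simulate it as in Lemma~\ref{lem:machine}. The resulting two-counter machine has no periodic configuration, and it is undecidable whether its run from $(q_0,1,0)$ is finite.

Use an unknown $T$ tracking nothing, and unknowns as before, but now with $W_q=A_q+yB_q=C_q+zD_q$. Equate each $W_q$ with the sum of the contributions made to it, together with $yT$ if $q=q_0$. A state $p$ that increments the first counter contributes $yW_p$ to its successor. A state $p$ that tests it contributes $A_p$ to its zero branch and $B_p$ to the other branch. The second counter is treated symmetrically. These rules are true when all the sets are empty.

The rules are linear and do not involve $x$, so a $1$-phantom exists exactly when they have a nonzero polynomial solution. Such a solution is a number $T$ and a finitely supported function on configurations. The value of the function at each configuration is the sum of its values at the predecessors, plus $T$ at $(q_0,1,0)$.

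The function vanishes off the run from $(q_0,1,0)$. Otherwise we could go backward forever within its finite support and find a periodic configuration. It therefore equals $T$ all along the run. Hence a nonzero solution exists exactly when the run is finite, and Theorem~\ref{thm:delay} completes the proof.
\end{proof}

Together, Theorems~\ref{thm:search}, \ref{thm:algebraic}, \ref{thm:decide}, \ref{thm:computable}, and~\ref{thm:sharp} give our second main result.

\begin{theorem}\label{thm:limits}
For universes of polynomial rules with $r$ catalytic variables, the following table holds. The last row describes exactly the sequences of natural numbers that count some set in some productive universe.
\begin{center}
\begin{tabular}{l|ccc}
 & $r=0$ & $r=1$ & $r\ge2$\\ \hline
$d$-productivity ($d$ in unary) & polynomial time & polynomial time & undecidable\\
productivity & decidable, coNP-hard & undecidable & undecidable\\
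sequences enumerated & algebraic & algebraic & computable
\end{tabular}
\end{center}
\end{theorem}

Algebraic series have polynomial-time counting algorithms, while computable sequences obey no computable time bound. So productivity alone guarantees fast counting precisely when $r\le1$.

\section{Final Notes}
\label{sec:final}

We close with the limitations of these results and some questions.
\begin{enumerate}
\item We give no a priori bound on $d$. In a search one would increase $d$ as the universe grows. Under the hypothesis of Theorem~\ref{thm:main}(b), every subset without a phantom is then eventually found. We have not implemented this, and we do not know which further permutation classes it would enumerate.
\item The sets in Section~\ref{sec:limits} are artificial. For instance, Theorem~\ref{thm:computable} gives a productive universe for the counting sequence of the $1324$-avoiding permutations, but that universe merely runs a brute-force program. Productivity might still be decidable for the universes that arise from tilings. The results of that section are close in spirit to those of Denef and Lipshitz~\cite{DL} on power series solutions of partial differential equations.
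\item Our search is polynomial in $d$, not in $\log d$. When all rules are opaque, the orders of a phantom form a nontrivial solution of a system of tropical linear inequalities. Solving such systems is equivalent to solving mean-payoff games~\cite{AGG}, for which quasipolynomial algorithms have recently been announced~\cite{SF}. It would be interesting to extend those algorithms to universes that contain polynomial rules.
\end{enumerate}

\end{document}
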